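\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Vc}{\mathcal{V}^c(R)}
\newcommand{\Y}{\mathrm{Y}_h(\mathfrak{gl}_N)}
\newcommand{\ahp}{\mathcal{A}_{h,p}(\widehat{\mathfrak{gl}}_2)}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Ro}{R^{\circ}}
\DeclareMathOperator{\ndo}{End}
\DeclareMathOperator{\om}{Hom}

\begin{document}

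\title[Deformed $\phi$-coordinated modules from homomorphisms]{Deformed $\phi$-coordinated modules over Etingof--Kazhdan quantum vertex algebras from algebra homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the correspondence, due to Bagnoli, Jing and Ko\v{z}i\'{c}, between modules for the $h$-Yangian $\Y$ or the level zero elliptic quantum algebra $\ahp$ and deformed (twisted) $\phi$-coordinated modules for the Etingof--Kazhdan quantum vertex algebra $\Vc$. We give a short proof which covers the trigonometric and elliptic cases at once. The module map is constructed as a homomorphism of associative algebras, and the module axioms are obtained as exact identities, with no truncations and no estimates of pole orders. As a by-product, we show that the two directions of the correspondence are mutually inverse.
\end{abstract}

\maketitle

\section{Introduction}

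Quantum vertex algebras originate in the work of Etingof and Kazhdan \cite{EK}, who attached such an algebra $\Vc$ to the rational, trigonometric and elliptic $R$-matrices of type $A$. To compare them with algebras whose relations depend on a ratio of spectral parameters, one uses Li's {\em $\phi$-coordinated modules} \cite{Liphi}. Bagnoli and Ko\v{z}i\'{c} \cite{BK0,BK} deformed the module axioms by a pair of maps $(\sigma,\rho)$; see \cite{BK2} for a later variant. Bagnoli, Jing and Ko\v{z}i\'{c} \cite[Thms.~6.3, 6.6, 6.7]{BJK} then related the deformed $\phi$-coordinated $\Vc$-modules to the modules for $\Y$ and $\ahp$. They obtain the module structure by a direct verification of the axioms. For the computations they refer to the proof of \cite[Thm.~5.4]{BK}, which concerns a more involved pair of maps, attached to a twisted $h$-Yangian.

Our aim is a simpler and complete proof of these three theorems, which are restated below as Theorems \ref{thm_trig} and \ref{thm_ell}. The axioms of a deformed module are congruences modulo $h^k$, which need to hold only after multiplication by a power $(z_1-z_2)^r$ depending on $k$ and on the elements involved. We avoid working with such congruences. The series by which $\Y$ or $\ahp$ acts on a module lie in an associative algebra $\Ec(x)$, and $\Vc$ is an associative algebra too. After one scalar factor is cancelled, the RLL-relation admits the substitutions $x_i\mapsto \pm x_je^{u}$, and all that we need is a specialization of this one relation. It gives an algebra homomorphism $\Vc\to\Ec(x)$, so the existence of the module map is checked on the quadratic relations only. The axioms then hold exactly, with $r=0$. The same homomorphism shows that a module map is recovered from its values on the constant term of the generator matrix (Corollary \ref{kor_inverse}).

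Several ingredients are known. Li \cite[Sect.~3]{Liphi} used the algebra $(\ndo W)((x))$ and Borcherds' construction \cite{Bor} to produce $\phi$-coordinated modules, and this is the model for $\Ec(x)$. The formula of Lemma \ref{lem_Y} is recorded in the proof of \cite[Prop.~5.6]{BJK}, and it has analogues in \cite{BK,BK2}. The polynomial form of the trigonometric $R$-matrix is used in \cite{BK}, and moving $R$-matrices through a product of $L$-operators is the standard argument of \cite{FRT}. Our proof of the converse statements is essentially that of \cite{BJK}.

The theorems are statements about certain maps $Y$, $\tau$, $\sigma$ and $\rho$, which we take as given, just as the statements do. We use nothing about these maps except the formulas which define them. Everything else is proved below.

\section{Preliminaries}

In this section, we fix the notation and put both $R$-matrices into a common form. We set $M=1$ and fix $N\geqslant 2$ in the trigonometric case, and we set $M=N=2$ in the elliptic case. Also, $q=e^{h/2}$.

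\subsection{Trigonometric \texorpdfstring{$R$}{R}-matrix}
Let $f(x)$ be the Frenkel--Reshetikhin normalization series \cite{FR}, which solves
$f(xq^{2N})(1-x)(1-xq^{2N})=f(x)(1-xq^2)(1-xq^{2N-2})$. We only need its shape (see \cite{KM}),
\begin{equation}\label{f}
f(x)=1+\sum_{r\geqslant 1}f_r\frac{x^r}{(1-x)^r},\qquad f_r\in h^r\CC[[h]].
\end{equation}
The trigonometric $R$-matrix is $R(x)=g(x)\Ro(x)$, where $g(x)=f(x)(1-e^{-h}x)^{-1}$ and
\begin{align*}
\Ro(x)={}&(1-e^{-h}x)\sum_{i}e_{ii}\ot e_{ii}+e^{-h/2}(1-x)\sum_{i\neq j}e_{ii}\ot e_{jj}\\
&+(1-e^{-h})\,x\sum_{i>j}e_{ij}\ot e_{ji}+(1-e^{-h})\sum_{i<j}e_{ij}\ot e_{ji}.
\end{align*}

\subsection{Elliptic \texorpdfstring{$R$}{R}-matrix}
Fix a real number $a>0$ and an integer $b>0$, and let $p^{1/2}=a^{1/2}h^{b}$. With $(x;p)_\infty=\prod_{k\geqslant 0}(1-xp^k)$, set
$$
\alpha(x)=\frac{(p^{1/2}qx;p)_\infty}{(p^{1/2}q^{-1}x;p)_\infty}\prod_{k\geqslant 1}f(p^kx^2),\qquad
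\beta(x)=\frac{(-pqx;p)_\infty}{(-pq^{-1}x;p)_\infty}\prod_{k\geqslant 1}f(p^kx^2).
$$
The eight-vertex $R$-matrix of \cite{FIJKMY}, in the $h$-adic form of \cite{BBK,BJK}, is $R(x)=g(x)\Ro(x)$, where $g(x)=f(x^2)^{-1}(1-q^2x^2)^{-1}$ and
$$
\Ro(x)=\begin{pmatrix}\mathsf a&0&0&\mathsf d\\0&\mathsf b&\mathsf c&0\\0&\mathsf c&\mathsf b&0\\ \mathsf d&0&0&\mathsf a\end{pmatrix},
\qquad
\begin{aligned}
\mathsf a+\mathsf d&=q^{-1/2}(1-q^2x^2)\,\alpha(x^{-1})/\alpha(x),\\
\mathsf b+\mathsf c&=q^{1/2}(1+q^{-1}x)(1-qx)\,\beta(x^{-1})/\beta(x).
\end{aligned}
$$
Here $\mathsf a,\mathsf b$ are even and $\mathsf c,\mathsf d$ are odd in $x$. These are the formulas of \cite[Sect.~2.2]{BJK} with the even factor $g(x)$ taken out.

\begin{lem}\label{lem_R}
In both cases, $\Ro(x)$ has entries in $\CC[x^{\pm1}][[h]]$, and $g(x)$ and $\Ro(x)$ are invertible over $\CC(x)[[h]]$.
\end{lem}

\begin{proof}
By \eqref{f}, the series $g(x)$ belongs to $\CC(x)[[h]]$ and equals $(1-x^M)^{-1}$ modulo $h$. Since $h$ divides $p^{1/2}$, both $\alpha(x)$ and $\beta(x)$ belong to the group $1+h\CC[x][[h]]$. Hence, in both cases, $\Ro(x)$ has entries in $\CC[x^{\pm1}][[h]]$ and equals the scalar $1-x^M$ modulo $h$.
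\end{proof}

\subsection{Notation}
A topologically free $\CC[[h]]$-module has the form $W=W^0[[h]]$ for a vector space $W^0$. We write $W((x))_h=W^0((x))[[h]]$, $W[x^{-1}]_h=W^0[x^{-1}][[h]]$, and similarly for several variables. Tensor products are $h$-adically completed. Algebras given by generators and relations are taken among topologically free algebras. Thus, the generators generate a dense subalgebra, and a homomorphism to a topologically free algebra amounts to a choice of images of the generators which satisfy the relations.

Let $u=(u_1,\ldots,u_n)$ and $v=(v_1,\ldots,v_m)$ be families of variables, and let $\eps$ and $\nu$ be tuples of lengths $n$ and $m$ with entries in $\{0,\ldots,M-1\}$. We put $u^\eps=(u_i+\eps_i\pi\mathrm{i})_i$, so that $e^{u^\eps}=((-1)^{\eps_i}e^{u_i})_i$. For tuples $y=(y_1,\ldots,y_n)$ and $y'=(y'_1,\ldots,y'_m)$, define
\begin{equation}\label{Rnm}
R_{nm}(y/y')=R_{1\bullet}\cdots R_{n\bullet},\qquad
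R_{i\bullet}=R_{i,n+m}(y_i/y'_m)\cdots R_{i,n+1}(y_i/y'_1),
\end{equation}
and likewise for $\Ro$. The subscripts refer to the factors of $(\ndo\CC^N)^{\ot(n+m)}$. For a matrix $L(x)$, we write $L_{[n]}(y)=L_1(y_1)\cdots L_n(y_n)$. A product labelled $[n]$ acts on the first $n$ factors, and a product labelled $[m]$ acts on the last $m$.

Rational functions of $x_1/x_2$ are expanded in $\CC((x_1/x_2))$. Rational functions of $e^{z+u-v}$ are expanded so that only the first variable in the exponent has negative powers. In the trigonometric case, the additive $R$-matrix of \cite{BJK} carries an extra constant factor in $1+h\CC[[h]]$. It cancels in every formula below, so we omit it.

\section{Algebras associated with the \texorpdfstring{$R$}{R}-matrices}

In this section, we recall the objects which enter the main theorems, and we compute the deformed vertex operator map.

\subsection{The algebras \texorpdfstring{$\Y$}{Yh(glN)} and \texorpdfstring{$\ahp$}{Ahp(gl2)}}
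The $h$-Yangian $\Y$ and the level zero elliptic quantum algebra $\ahp$ are generated by the elements $\ell_{ij}^{(k)}$ and $\bar L_{ij,k}$, respectively. The generators form a matrix $L(x)$ with entries
\begin{align}
L_{ij}(x)&=\delta_{ij}-h\sum_{k\geqslant 0}\ell_{ij}^{(k)}x^{-k}&&\text{for }\Y,\label{Ltrig}\\
L_{ij}(x)&=\delta_{ij}-\sum_{k\in\ZZ}(-p^{1/2})^{\max\{k,0\}}\bar L_{ij,k}\,x^{-k}&&\text{for }\ahp,\label{Lell}
\end{align}
where $\bar L_{ij,k}=0$ if $i+j+k$ is odd. In both cases, the defining relation is
\begin{equation}\label{RLL}
R(x_1/x_2)\,L_1(x_1)\,L_2(x_2)=L_2(x_2)\,L_1(x_1)\,R(x_1/x_2).
\end{equation}
A $\Y$-module $W$ is {\em restricted} if it is topologically free and all $L_{ij}(x)$ act as elements of $\om(W,W[x^{-1}]_h)$.

\subsection{The quantum vertex algebra \texorpdfstring{$\Vc$}{Vc(R)} and the pair \texorpdfstring{$(\sigma,\rho)$}{(sigma,rho)}}
Let $\kappa=h$ in the trigonometric and $\kappa=1$ in the elliptic case. Let $V$ be the associative algebra, with unit $\vac$, generated by the elements $t_{ij}^{(\eps,-r)}$, where $1\leqslant i,j\leqslant N$, $0\leqslant\eps<M$ and $r\geqslant 1$, subject to the relations
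\begin{equation}\label{RTT}
R(e^{u^\eps-v^\nu})\,T^\eps_1(u)\,T^\nu_2(v)=T^\nu_2(v)\,T^\eps_1(u)\,R(e^{u^\eps-v^\nu}).
\end{equation}
Here $u$ and $v$ are single variables and $T^\eps(u)$ has the entries $t^\eps_{ij}(u)=\delta_{ij}-\kappa\sum_{r\geqslant1}t_{ij}^{(\eps,-r)}u^{r-1}$. For $M=2$, the relations are invariant under $T^0\leftrightarrow T^1$, and $\tau$ denotes the resulting automorphism of $V$. In the trigonometric case, $T^0$ and $L$ are denoted by $T^+$ and $L^-$ in \cite{BJK}.

Write $T^\eps_{[n]}(u)=T_1^{\eps_1}(u_1)\cdots T_n^{\eps_n}(u_n)$. A monomial of length $l$ in the generators, multiplied by $\kappa^l$, is a linear combination of coefficients of these series. A topologically free module is torsion-free and separated, so we have the following principle.
\begin{enumerate}
\item[(D)] A $\CC[[h]]$-linear map from $V$, or from $V\ot V$, to a topologically free module is determined by its values on all $T^\eps_{[n]}(u)$, or on all $T^\eps_{[n]}(u)\boxtimes T^\nu_{[m]}(v)$, respectively.
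\end{enumerate}
Here $n,m\geqslant0$, and $A\boxtimes B$ denotes the product of two matrices in which the entries of $A$ are placed in the first copy of $V$ and those of $B$ in the second.

Fix $c\in\CC$. The quantum vertex algebra $\Vc$ of \cite{EK} and \cite[Sect.~4]{BJK} is the $\CC[[h]]$-module $V$ with the vacuum vector $\vac$ and the vertex operator map
\begin{equation}\label{Y}
Y(T^\eps_{[n]}(u),z)=T^\eps_{[n]}(z+u)\,T^-_{[n]}(z+u^\eps+hc/2)^{-1}.
\end{equation}
The first factor acts by left multiplication. For a single variable $u$, the invertible matrix $T^-(u^\eps)$ of operator series on $V$ is given by
\begin{equation}\label{Tminus}
T_1^-(u^\eps)\,T^\nu_{[m]}(v)=R_{1m}(e^{u^\eps-v^\nu+hc/2})^{-1}\,T^\nu_{[m]}(v)\,R_{1m}(e^{u^\eps-v^\nu-hc/2}).
\end{equation}
We shall not need the braiding of $\Vc$. The maps $\sigma(x),\rho(x)\colon V\ot V\to V\ot V\ot\CC(x)[[h]]$ of \cite[Sect.~5]{BJK} are defined by
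\begin{align}
\sigma(x)\big(T^\eps_{[n]}(u)\boxtimes T^\nu_{[m]}(v)\big)&=R_{nm}(xe^{u^\eps-v^\nu})\big(T^\eps_{[n]}(u)\boxtimes T^\nu_{[m]}(v)\big)R_{nm}(xe^{u^\eps-v^\nu})^{-1},\label{sigma}\\
\rho(x)\big(T^\eps_{[n]}(u)\boxtimes T^\nu_{[m]}(v)\big)&=T^\eps_{[n]}(u)\boxtimes\big(R_{nm}(xe^{u^\eps-v^\nu+hc})^{-1}\,T^\nu_{[m]}(v)\,R_{nm}(xe^{u^\eps-v^\nu})\big).\label{rho}
\end{align}
Finally, define $Y^\rho\colon V\ot V\to V((z))_h$ by $Y^\rho(\xi,z)\eta=Y(z)\rho(e^z)(\xi\ot\eta)$, where the map $Y(z)\colon\xi\ot\eta\mapsto Y(\xi,z)\eta$ is extended linearly over $\CC((z))[[h]]$.

\begin{lem}\label{lem_Y}
We have $Y^\rho(T^\eps_{[n]}(u),z)\,T^\nu_{[m]}(v)=T^\eps_{[n]}(z+u)\,T^\nu_{[m]}(v)$.
\end{lem}

\begin{proof}
Let $R_{1\bullet}^{(d)},\ldots,R_{n\bullet}^{(d)}$ be the factors of $R_{nm}(e^{z+u^\eps-v^\nu+dh})$, as in \eqref{Rnm}. By \eqref{Tminus}, the $i$-th factor of $T^-_{[n]}(z+u^\eps+hc/2)$ sends $T^\nu_{[m]}(v)$ to $(R_{i\bullet}^{(c)})^{-1}\,T^\nu_{[m]}(v)\,R_{i\bullet}^{(0)}$, and it commutes with $R_{j\bullet}^{(d)}$ for $j\neq i$. Applying these factors for $i=n,\ldots,1$ and comparing with \eqref{rho}, we get
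$$
\rho(e^z)\big(T^\eps_{[n]}(u)\boxtimes T^\nu_{[m]}(v)\big)=T^\eps_{[n]}(u)\boxtimes\big(T^-_{[n]}(z+u^\eps+hc/2)\,T^\nu_{[m]}(v)\big).
$$
When $Y(z)$ is applied, the operator $T^-_{[n]}$ cancels against its inverse in \eqref{Y}.
\end{proof}

\section{Deformed \texorpdfstring{$\phi$}{phi}-coordinated \texorpdfstring{$\Vc$}{Vc(R)}-modules}

In this section, we state and prove the main theorems. Throughout, $x=z^{1/M}$ and $x_i=z_i^{1/M}$. In these variables, the associate $\phi(z_2,z_0)=z_2e^{Mz_0}$ becomes $x_2e^{z_0}$ in both cases.

\subsection{The main theorems}
The following structure is called a $(\sigma,\rho)$-deformed $\phi$-coordinated module for $M=1$, and a $(\sigma,\rho,\tau)$-deformed $\phi$-coordinated module for $M=2$; see \cite[Defs.~6.1, 6.4]{BJK}. We shorten both names.

\begin{defn}
A {\em deformed $\Vc$-module} is a topologically free $\CC[[h]]$-module $W$ with a $\CC[[h]]$-linear map $Y_W(\cdot,z)\colon V\to\om(W,W((x))_h)$ such that the following holds for all $\xi,\eta\in V$.
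\begin{enumerate}[(M1)]
\item $Y_W(\vac,z)=1$.
\item If $M=2$, then $Y_W(\tau\xi,z)$ is obtained from $Y_W(\xi,z)$ by the substitution $x\mapsto -x$.
\item {\em Weak $\rho$-associativity.} For each $k>0$ there is $r\geqslant0$ such that, modulo $h^k$, the series $(z_1-z_2)^r\,Y_W(\xi,z_1)Y_W(\eta,z_2)$ belongs to $\om(W,W((x_1,x_2)))$, and the substitution $x_1=x_2e^{z_0}$ turns it into
$$z_2^r\,(e^{Mz_0}-1)^r\,Y_W(Y^\rho(\xi,z_0)\eta,z_2).$$
\item {\em $\sigma$-locality.} For each $k>0$ there is $r\geqslant0$ such that, for all $w\in W$,
\begin{align*}
&(z_1-z_2)^r\,Y_W(z_1)(1\ot Y_W(z_2))\big(\sigma(x_1/x_2)(\xi\ot\eta)\ot w\big)\\
&\qquad\equiv(z_1-z_2)^r\,Y_W(\eta,z_2)Y_W(\xi,z_1)w\mod h^k,
\end{align*}
where $Y_W(z)(\xi\ot w)=Y_W(\xi,z)w$.
\end{enumerate}
\end{defn}

\begin{thm}[{\cite[Thm.~6.3]{BJK}}]\label{thm_trig}
Let $R$ be trigonometric and $c\in\CC$.
\begin{enumerate}[(a)]
\item Every restricted $\Y$-module $W$ has a unique structure of deformed $\Vc$-module with
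$$Y_W(T^0_{[n]}(u),z)=L_1(ze^{u_1})\cdots L_n(ze^{u_n}).$$
\item Let $W$ be a deformed $\Vc$-module with $Y_W(t^0_{ij}(0),z)\in\delta_{ij}+h\om(W,W[z^{-1}]_h)$ for all $i,j$. Then $L(z)=Y_W(T^0(0),z)$ makes $W$ a restricted $\Y$-module.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Thms.~6.6, 6.7]{BJK}}]\label{thm_ell}
Let $R$ be elliptic and $c\in\CC$.
\begin{enumerate}[(a)]
\item Every topologically free $\ahp$-module $W$, and in particular $\ahp$ itself, has a unique structure of deformed $\Vc$-module with
$$Y_W(T^\eps_{[n]}(u),z)=L_1((-1)^{\eps_1}z^{1/2}e^{u_1})\cdots L_n((-1)^{\eps_n}z^{1/2}e^{u_n}).$$
\item Let $W$ be a deformed $\Vc$-module, and write $Y_W(t_{ij}^{(0,-1)},x^2)=\sum_{k\in\ZZ}t_{ij,k}\,x^{-k}$. Suppose that $t_{ij,k}W\subseteq h^{bk}W$ for $k>0$, and that $t_{ij,k}=0$ if $i+j+k$ is odd. Then $L(x)=Y_W(T^0(0),x^2)$ makes $W$ an $\ahp$-module.
\end{enumerate}
\end{thm}

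\subsection{The module map as a homomorphism}
Fix $W=W^0[[h]]$. For $X=x$ or $X=(x_1,x_2)$, define
$$
\Ec(X)=\begin{cases}
\om_\CC(W^0,W^0[X^{\pm1}])[[h]]=\om(W,W[X^{\pm1}]_h)&\text{in the trigonometric case,}\\
(\ndo_\CC W^0)((X))[[h]]=(\ndo W)((X))_h&\text{in the elliptic case.}
\end{cases}
$$
This is the only point at which the two cases need different constructions. In both cases, $\Ec(X)\subseteq\om(W,W((X))_h)$ is a topologically free associative algebra under the usual product of series, and $\CC[X^{\pm1}][[h]]$ lies in its center. Substitutions of the form $x_i\mapsto\pm x_je^{u}$, where the $x_j$ may coincide, are algebra homomorphisms with values in formal power series in the new variables. Indeed, once we fix a vector of $W^0$ and a power of $h$, every coefficient of a product or of a substitution is a finite sum.

To divide by scalars, we embed $\Ec(x_1,x_2)$ into
$$
\Fc=\om\nolimits_\CC\big(W^0,W^0((x_2))((x_1))\big)[[h]],\quad\text{a module over}\quad\Kc=\CC((x_2))((x_1))[[h]].
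$$
The ring $\Kc$ contains $\CC((x_1/x_2))[[h]]$. By Lemma \ref{lem_R}, both $g(x_1/x_2)$ and $\Ro(x_1/x_2)$ are invertible over $\Kc$, and so is $z_1-z_2=x_1^M-x_2^M$. If $L(x)$ has entries in $\Ec(x)$, then both sides of \eqref{RLL} have entries in $\Fc$.

\begin{pro}\label{pro_main}
Let $L(x)$ be an $N\times N$ matrix over $\Ec(x)$ which satisfies \eqref{RLL}, and suppose that $\kappa$ divides $L(x)-1$. Then there is an algebra homomorphism
$$\pi_x\colon V\to\Ec(x),\qquad T^\eps(u)\mapsto L((-1)^\eps xe^u).$$
For all $\xi,\eta\in V$, it satisfies
\begin{align}
\pi_x(\tau\xi)&=\pi_{-x}(\xi)\qquad\text{if }M=2,\label{id1}\\
\pi_x\big(Y^\rho(\xi,z_0)\eta\big)&=\pi_{xe^{z_0}}(\xi)\,\pi_x(\eta),\label{id2}\\
\Pi\big(\sigma(x_1/x_2)(\xi\ot\eta)\big)&=\pi_{x_2}(\eta)\,\pi_{x_1}(\xi)\qquad\text{in }\Fc,\label{id3}
\end{align}
where $\Pi(\xi\ot\eta)=\pi_{x_1}(\xi)\pi_{x_2}(\eta)$ is extended linearly over $\CC((x_1/x_2))[[h]]$.
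\end{pro}

\begin{proof}
Cancel the unit $g(x_1/x_2)\in\Kc$ in \eqref{RLL}. By Lemma \ref{lem_R}, what remains is an identity of matrices over $\Ec(x_1,x_2)$, in which we may substitute. Hence
\begin{equation}\label{key}
\Ro(y/y')\,L_1(y)\,L_2(y')=L_2(y')\,L_1(y)\,\Ro(y/y')
\end{equation}
for all $y=\pm x_ie^u$ and $y'=\pm x_je^v$, including the case $x_i=x_j=x$.

Take $y=xe^{u^\eps}$ and $y'=xe^{v^\nu}$ in \eqref{key}, and multiply by $g(e^{u^\eps-v^\nu})$. The result is \eqref{RTT} for the matrices $L((-1)^\eps xe^u)$. Therefore, the coefficients of $\kappa^{-1}(1-L((-1)^\eps xe^u))$ satisfy the defining relations of $V$, and $\pi_x$ exists. Being multiplicative, it sends $T^\eps_{[n]}(u)$ to $L_{[n]}(xe^{u^\eps})$.

Both sides of \eqref{id1} are algebra homomorphisms, and they agree on the generators. By (D), it suffices to check \eqref{id2} and \eqref{id3} on $T^\eps_{[n]}(u)\boxtimes T^\nu_{[m]}(v)$. By Lemma \ref{lem_Y}, both sides of \eqref{id2} then equal $L_{[n]}(xe^{z_0+u^\eps})\,L_{[m]}(xe^{v^\nu})$.

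For \eqref{id3}, put $y=x_1e^{u^\eps}$ and $y'=x_2e^{v^\nu}$. The scalar factors $g$ cancel in \eqref{sigma}, so we have to show that
$$
\Ro_{nm}(y/y')\,L_{[n]}(y)\,L_{[m]}(y')\,\Ro_{nm}(y/y')^{-1}=L_{[m]}(y')\,L_{[n]}(y).
$$
By \eqref{key}, the product $\Ro_{i\bullet}$ moves $L_i(y_i)$ past the factors of $L_{[m]}(y')$, one at a time:
$$
\Ro_{i\bullet}\,L_i(y_i)\,L_{[m]}(y')=L_{[m]}(y')\,L_i(y_i)\,\Ro_{i\bullet}.
$$
Moreover, $\Ro_{i\bullet}$ commutes with $L_j(y_j)$ for $j\leqslant n$, $j\neq i$. Using this for $i=n,\ldots,1$ gives $\Ro_{nm}L_{[n]}L_{[m]}=L_{[m]}L_{[n]}\Ro_{nm}$. It remains to multiply on the right by the inverse of $\Ro_{nm}(y/y')$, which exists over $\Kc[[u,v]]$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_trig} and \ref{thm_ell}]
(a) The generator matrix acts on $W$ with entries in $\Ec(x)$. In the trigonometric case this holds because $W$ is restricted, and in the elliptic case because of the powers of $p^{1/2}$ in \eqref{Lell}. Also, $\kappa$ divides $L(x)-1$. Thus Proposition \ref{pro_main} applies, and $Y_W(\xi,z)=\pi_x(\xi)$ is given by the stated formula. By (D), it is the only such map.

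Axiom (M1) is $\pi_x(\vac)=1$, and (M2) is \eqref{id1}. The product $\pi_{x_1}(\xi)\pi_{x_2}(\eta)$ lies in $\Ec(x_1,x_2)$, so \eqref{id2} gives (M3) with $r=0$. Finally, \eqref{id3} is (M4) with $r=0$.

(b) Put $L(x)=Y_W(T^0(0),x^M)$. Since $W$ is torsion-free, the hypotheses and (M1) show that $L(x)$ has the form \eqref{Ltrig} or \eqref{Lell}, with operators on $W$ in place of the generators, and that its entries lie in $\Ec(x)$. Hence the matrix
$$
\Delta=R(x_1/x_2)\,L_1(x_1)\,L_2(x_2)\,R(x_1/x_2)^{-1}-L_2(x_2)\,L_1(x_1)
$$
has entries in $\Fc$. Apply (M4) to the finitely many entries of $T^0(0)$, using \eqref{sigma} with $n=m=1$ and $u=v=0$. For each $k$, we obtain $r$ such that $(z_1-z_2)^r\Delta\equiv0$ modulo $h^k$. As $z_1-z_2$ is a unit of $\Kc$, we have $\Delta\equiv0$ modulo $h^k$ for all $k$. So $\Delta=0$, which is \eqref{RLL}, and we get a homomorphism from $\Y$ or $\ahp$ to $\ndo W$. In the trigonometric case, the module is restricted by hypothesis.
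\end{proof}

\begin{rem}
Lemma \ref{lem_Y} identifies $Y^\rho$ with Borcherds' construction \cite{Bor} for the algebra $V$ and the derivation $T^\eps(u)\mapsto\frac{d}{du}T^\eps(u)$. Identity \eqref{id2} expresses that $\pi_x$ is a homomorphism of differential algebras, where $\Ec(x)$ carries the derivation $x\frac{d}{dx}$. The level $c$ plays no role after Lemma \ref{lem_Y}. The proof never appeals to the Yang--Baxter equation, unitarity, crossing symmetry or the quantum vertex algebra axioms.
\end{rem}

\subsection{Recovering the module map}
We close with a supplement, which is not needed for the proofs above.

\begin{kor}\label{kor_inverse}
In each of Theorems \ref{thm_trig} and \ref{thm_ell}, the constructions (a) and (b) are mutually inverse.
\end{kor}

\begin{proof}
The modules produced by (a) satisfy the hypotheses of (b), and (b) returns the original matrix $L(x)$. Conversely, let $Y_W$ be as in (b), let $\pi_x$ be the homomorphism attached to $L(x)=Y_W(T^0(0),x^M)$, and put
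$$S=\{\xi\in V: Y_W(\xi,z)=\pi_x(\xi)\}.$$
By (M1), (M2) and \eqref{id1}, this submodule contains $\vac$ and the entries of all $T^\eps(0)$. If $\xi,\eta\in S$, then (M3) and \eqref{id2} give, for each $k$ and a suitable $r$,
$$
z^r(e^{Mz_0}-1)^r\Big(\pi_x(Y^\rho(\xi,z_0)\eta)-Y_W(Y^\rho(\xi,z_0)\eta,z)\Big)\equiv0\mod h^k.
$$
Modulo $h^k$, the bracket is a Laurent series in $z_0$, so the prefactor cancels. Hence all coefficients of $Y^\rho(\xi,z_0)\eta$ lie in $S$. By Lemma \ref{lem_Y}, we have $Y^\rho(T^\eps(0),z_0)T^\nu_{[m]}(v)=T^\eps(z_0)T^\nu_{[m]}(v)$. Induction on $m$ now shows that $S$ contains the coefficients of all $T^\nu_{[m]}(v)$, and $S=V$ by (D).
\end{proof}

\end{document}
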